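\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumerate,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\EM}{\mathcal E^{\mathrm{MLRP}}}
\newcommand{\id}{\mathrm{id}}

\title{\textbf{On the Number of Signals Needed\\ to Verify Lehmann Monotonicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Kim characterize Lehmann monotonicity of an information measure by split invariance and by first-order conditions imposed for every number of signals. We ask how many signals are needed. To establish monotonicity on experiments with $m$ signals, it suffices to check the first-order conditions on experiments with $2m-1$ signals, and no invariance has to be assumed. For $m\ge3$ this number is optimal with eight or more states. The optimal number is $2m-2$ with four states and $m$ with at most three; with five to seven states we determine it to within one. In particular, first-order conditions characterize Lehmann monotonicity on a fixed signal space exactly when there are at most three states or two signals. In all other cases they fail even for convex, Blackwell monotone measures. This answers a question of Cheng and Kim.
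\end{abstract}

\section{Introduction}

An information measure attaches a number to each statistical experiment, such as the cost of running it or its value to a decision maker. A better experiment should receive a higher number.\footnote{The words ``increasing'' and ``decreasing'' are used in the weak sense.} In monotone decision problems, ``better'' refers to the order of \citet{L88}, which is defined on experiments with the monotone likelihood ratio property (MLRP).

\citet[Theorem~2]{CK} reduce this requirement to a local one. They show that a continuous and differentiable measure on all finite experiments is Lehmann monotone if and only if it is invariant to splitting signals and decreases in the direction of every \emph{reverse signal replacement}. Such a replacement moves probability to the next higher signal in low states, or to the next lower signal in high states. The conditions are imposed for every number of signals, and the proof uses this, because it joins two ranked experiments by a path that keeps acquiring new signals. In many models, however, signals are recommended actions and their number is fixed. For the Blackwell order, Cheng and Kim handle a fixed signal space by assuming quasi-convexity. They leave open whether the same can be done for the Lehmann order (their Section~6.3).

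An example with four states and three signals shows the difficulty. Let
\[
P=\frac18\begin{bmatrix}6&1&1\\4&2&2\\2&2&4\\1&2&5\end{bmatrix},
\qquad
Q=\frac18\begin{bmatrix}3&3&2\\2&2&4\\2&2&4\\1&2&5\end{bmatrix}.
\]
The two experiments are equally informative about state 1 versus state 2, and about state 3 versus state 4. Only $P$ distinguishes state 2 from state 3, so $P$ Lehmann dominates $Q$. In a three-signal MLRP experiment ranked between them, all entries are positive and the cumulative probability in state 2 must equal $1/2$ after some signal. This happens after the first signal in $P$ and after the second in $Q$. Hence $P$ cannot be degraded continuously into $Q$ without a fourth signal.

Our main result says how many signals are needed in general (Theorem~\ref{thm:main}). With $n$ states, the first-order conditions on one space of $N$ signals imply monotonicity on $m$-signal experiments as soon as $N\ge2m-1$. No invariance is assumed. The requirement drops to $N\ge2m-2$ when $n=4$, and to $N\ge m$ when $n\le3$ or $m=2$. These bounds are exact, except that for $n=5,6,7$ we do not know whether one signal can be saved. The sufficiency proof rests on a new construction of decreasing paths (Proposition~\ref{prop:paths}).

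The lower bounds come from measures that coincide with a Lehmann monotone measure near every MLRP experiment with few signals, and yet reverse a Lehmann comparison. They therefore defeat any local test, of first or higher order. For $n\ge4$ and $N\le2m-3$, the measure can be chosen convex and Blackwell monotone (Proposition~\ref{prop:convex}). Thus the question of Cheng and Kim has a negative answer when $n\ge4$ and $m\ge3$. In all other cases the answer is positive, and quasi-convexity is not needed (Corollary~\ref{cor:fixed}).

\paragraph{Related Literature}
The closest work is \citet{CK}. From it we take the setting, the notion of reverse signal replacement, the strategy of raising one probability--probability plot at a time, and the treatment of tied likelihood ratios. Its Proposition~1 constructs decreasing paths but states no bound on the number of signals. Earlier versions of that paper treated two-signal experiments separately, and we claim no novelty for the case $m=2$. We use the descriptions of the Lehmann order due to \citet{J07} and \citet{K23}. Our single-crossing estimates are of the kind used by \citet{L88} and \citet{QS09}, and smoothing by a totally positive kernel is a classical device \citep{Ka68}.

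Related counting questions arise for garblings. \citet{OKW} bound the number of hidden states needed to implement a stochastic matrix in continuous time. \citet{Kulp}, following \citet{JR79}, study decreasing paths of polygons with a fixed number of vertices; Lemma~\ref{lem:slide} below uses what they call pull-in moves. The Lehmann problem differs in that several polygons must move together and share their vertices.

\section{Preliminaries}

There are $n\ge2$ ordered states. Let $\mathcal E_m$ be the set of $n\times m$ row-stochastic matrices, the experiments with $m$ signals. We write $P^j$ for the $j$-th column of $P$ and call $P^1+\dots+P^j$ its $j$-th \emph{cumulative point}. The set $\EM_m$ consists of the experiments with
\[
P_{ij}P_{i'j'}\ge P_{i'j}P_{ij'}\qquad\text{for all }i<i',\ j<j'.
\]
An MLRP experiment is \emph{regular} if each column is either zero or positive. It is \emph{strict} if all entries are positive and all these inequalities are strict.

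\subsection{The Lehmann Order}

For MLRP experiments, $P\succeq_LQ$ means that there are stochastic matrices $M(1),\dots,M(n)$ such that the rows satisfy $Q_i=P_iM(i)$ and each partial sum $\pi^a_{ic}=\sum_{b\le a}M(i)_{cb}$ is increasing in $i$ \citep{K23}. The cumulative points $G^a$ of $Q$ then satisfy
\begin{equation}\label{eq:pi}
G^a_i=\sum_cP_{ic}\pi^a_{ic},\qquad \pi^a_{ic}\in[0,1]\text{ increasing in $i$ and in $a$}.
\end{equation}

The $i$-th \emph{probability--probability (PP) plot} of an experiment is the polygonal line from $(0,0)$ to $(1,1)$ through coordinates $i,i+1$ of its cumulative points. For $\sigma\in[0,1]$, put
\[
V_{i,\sigma}(P)=\sum_c\bigl(\sigma P_{ic}-(1-\sigma)P_{i+1,c}\bigr)_+ .
\]
Under the MLRP the plot is convex, and $V_{i,\sigma}(P)$ is the maximum of $\sigma x-(1-\sigma)y$ on it.

\begin{lemma}[{\citealp{J07}; see \citealp[Lemma~2]{CK}}]\label{lem:J}
For MLRP experiments, $P\succeq_LQ$ if and only if every PP plot of $Q$ lies weakly above that of $P$. Equivalently, $V_{i,\sigma}(P)\ge V_{i,\sigma}(Q)$ for all $i<n$ and all $\sigma$.
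\end{lemma}

A \emph{profile} is a tuple $r=(r_1,\dots,r_{n-1})$ of convex, piecewise affine, increasing bijections of $[0,1]$. The PP plots of a regular experiment form a profile. We denote the profiles of $P,Q,R$ by $p,q,r$, so that $P\succeq_LQ$ reads $p\le q$. Note that an MLRP experiment dominated by a regular one is regular, since its plots have no horizontal or vertical segments.

A \emph{thread} of $r$ is a vector $v\in[0,1]^n$ with $v_{i+1}=r_i(v_i)$ for all $i<n$. Any one coordinate determines a thread, and the threads form an increasing polygonal line from $\mathbf0$ to $\mathbf1$. A thread is a \emph{knot} if some $r_i$ has a kink at $v_i$.

The cumulative points of an experiment with profile $r$ are threads, and they include all knots. Conversely, take any increasing sequence of threads from $\mathbf0$ to $\mathbf1$ that includes all knots. Its increments are the columns of a regular experiment with profile $r$ (compare \citealp[Online Appendix]{CK}). Therefore \emph{a profile can be realized with $N$ signals if and only if it has at most $N-1$ knots.}

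\subsection{Information Measures}

A measure on $N$ signals is a function $\I_N:\mathcal E_N\to\R$, and a measure on all experiments is a family $\I=(\I_N)_{N\ge2}$. As in \citet{CK}, ``continuous'' refers to all of $\mathcal E_N$, and ``differentiable'' refers to the positive experiments, within the affine hull of $\mathcal E_N$. A measure is \emph{Lehmann monotone} if $P\succeq_LQ$ implies $\I(P)\ge\I(Q)$. It is \emph{Blackwell monotone} if $\I(P)\ge\I(PM)$ for all $P$ and all stochastic $M$. It is \emph{split invariant} if its value is unchanged when a column $x$ is replaced by two adjacent columns $(1-\lambda)x$ and $\lambda x$, with $\lambda\in[0,1]$.

Let $P^j_{\le\ell}$ be the column $P^j$ with the entries after the $\ell$-th set to zero, and define $P^j_{\ge\ell}$ in the same way. The direction $P^{j\to j+1}_{\le\ell}$ subtracts $P^j_{\le\ell}$ from column $j$ and adds it to column $j+1$. The direction $P^{j+1\to j}_{\ge\ell}$ subtracts $P^{j+1}_{\ge\ell}$ from column $j+1$ and adds it to column $j$.

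\begin{definition}\label{def:local}
A differentiable $\I_N$ is \textbf{decreasing in reverse signal replacement} if, for every strict $P\in\EM_N$, every $j<N$, and every $\ell\le n$,
\begin{equation}\label{eq:foc}
\bigl\langle\nabla\I_N(P),P^{j\to j+1}_{\le\ell}\bigr\rangle\le0
\qquad\text{and}\qquad
\bigl\langle\nabla\I_N(P),P^{j+1\to j}_{\ge\ell}\bigr\rangle\le0 .
\end{equation}
\end{definition}

Lehmann monotonicity implies \eqref{eq:foc}, because a small step in either direction leads from a strict experiment to a dominated MLRP experiment. Cheng and Kim impose \eqref{eq:foc} at some non-strict experiments as well. The two formulations are equivalent by Step~1 in the proof of Lemma~\ref{lem:along}.

\begin{definition}
For $m\le N$, we call $\I_N$ \textbf{Lehmann monotone on $m$ signals} if $\I_N(P)\ge\I_N(Q)$ whenever $P,Q\in\EM_N$ have at most $m$ nonzero columns each and $P\succeq_LQ$.
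\end{definition}

\section{Lehmann Monotonicity with Few Signals}\label{sec:suff}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
For all $n,m\ge2$ there is a number $N^*(n,m)$ such that, for $N\ge m$, the following are equivalent:
\begin{enumerate}[(a)]
\item every continuous and differentiable $\I_N$ that is decreasing in reverse signal replacement is Lehmann monotone on $m$ signals;
\item $N\ge N^*(n,m)$.
\end{enumerate}
This number is
\[
N^*(n,m)=\begin{cases}
m&\text{if $n\le3$ or $m=2$},\\
2m-2&\text{if $n=4$},\\
2m-1&\text{if $n\ge8$ and $m\ge3$}.
\end{cases}
\]
If $5\le n\le7$ and $m\ge3$, it is $2m-2$ or $2m-1$.
\end{theorem}

Taking $N=m$ settles the case of a fixed signal space. The last sentence below follows from Proposition~\ref{prop:convex}, since $m\le2m-3$ when $m\ge3$.

\begin{corollary}\label{cor:fixed}
If $n\le3$ or $m=2$, a continuous and differentiable $\I_m:\mathcal E_m\to\R$ is Lehmann monotone if and only if it is decreasing in reverse signal replacement. If $n\ge4$ and $m\ge3$, this equivalence fails even among convex, Blackwell monotone measures.
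\end{corollary}

Padding experiments with zero columns gives Theorem~2 of \citet{CK} with weaker sufficient conditions. In particular, split invariance is needed only for zero columns.

\begin{corollary}
A continuous and differentiable measure on all experiments is Lehmann monotone if and only if appending a zero column leaves the value of every MLRP experiment unchanged and $\I_N$ is decreasing in reverse signal replacement for infinitely many $N$.
\end{corollary}

The rest of this section proves the upper bounds on $N^*$. The lower bounds are in Section~\ref{sec:nec}.

\subsection{Generating Lehmann Comparisons with Few Signals}

A \emph{path} from $p$ to $q$ is a family of profiles $r^t$, $t\in[0,1]$, with $r^0=p$ and $r^1=q$, such that each map $(t,x)\mapsto r^t_i(x)$ is continuous, semialgebraic, and increasing in $t$. Thus informativeness falls along a path. All families below are built in finitely many stages from affine motions, chords, convex hulls, and inverses, so they are semialgebraic.

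\begin{proposition}\label{prop:paths}
Let $p\le q$ be profiles with at most $k\ge1$ knots each. There is a path from $p$ to $q$ on which every profile has
\begin{enumerate}[(a)]
\item at most $2k$ knots, for any $n$;
\item at most $k$ knots, if $n\le3$ or $k=1$;
\item at most $2k-1$ knots, if $n=4$.
\end{enumerate}
\end{proposition}

Two lemmas pass from paths to measures. Their proofs are in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:along}
Let $\I_N$ be continuous, differentiable, and decreasing in reverse signal replacement. If $P,Q\in\EM_N$ are regular and some path from $p$ to $q$ has at most $N-1$ knots throughout, then $\I_N(P)\ge\I_N(Q)$.
\end{lemma}

\begin{lemma}\label{lem:approx}
Every pair $P\succeq_LQ$ is a limit of pairs $P_\delta\succeq_LQ_\delta$ of regular experiments with the same zero columns as $P$ and $Q$, respectively.
\end{lemma}

The upper bounds in Theorem~\ref{thm:main} follow at once. A regular experiment with at most $m$ nonzero columns has at most $m-1$ knots. Apply Proposition~\ref{prop:paths} with $k=m-1$ and Lemma~\ref{lem:along} to $P_\delta,Q_\delta$, and let $\delta\to0$.

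\subsubsection{Any number of states}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(a)]
Choose interior threads $F^1<\dots<F^k$ of $p$ and $G^1<\dots<G^k$ of $q$ that include all knots. Fix $i$. For $0<\lambda\le1$, let $h^\lambda$ be the lower boundary of the convex hull of the points
\[
(0,0),\qquad(1,1),\qquad(G^a_i,G^a_{i+1}),\qquad(\lambda F^a_i,F^a_{i+1})\qquad(1\le a\le k).
\]
Then $p_i\le h^\lambda\le q_i$ and $h^1=p_i$. As $\lambda$ falls, points move to the left, so $h^\lambda$ rises. Once $\lambda\le\min_aF^a_{i+1}/F^a_i$, the moving points lie on or above the diagonal, and $h^\lambda=q_i$.

Now consider the profile
\[
(q_1,\dots,q_{i-1},\,h^\lambda,\,p_{i+1},\dots,p_{n-1}).
\]
A knot created by one of $q_1,\dots,q_{i-1}$ has $v_i=G^a_i$ for some $a$. A knot created by one of $p_{i+1},\dots,p_{n-1}$ has $v_{i+1}=F^a_{i+1}$ for some $a$. Every kink of $h^\lambda$ is one of the listed points, so it also has one of these two properties. Hence there are at most $2k$ knots. Concatenate these families for $i=1,\dots,n-1$.
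\end{proof}

\subsubsection{At most four states}

With three states, both plots can be read as functions of the middle coordinate. The next lemma then moves them together at no cost in signals.

\begin{lemma}\label{lem:slide}
Let $f\le g$ be maps from $[a,b]$ to $\R^d$ whose coordinates are convex and piecewise affine. Suppose that they agree at $a$ and $b$, and that each has kinks at no more than $k$ points. Then $f$ can be raised to $g$ through a continuous, semialgebraic, increasing family of such maps, each with kinks at no more than $k$ points.
\end{lemma}

\begin{proof}
Choose $k$-element sets $X,Y\subset(a,b)$ containing the kinks of $f$ and $g$, respectively. If $X=Y$, interpolate linearly. Otherwise we increase $|X\cap Y|$ as follows.

The points of $X\cap Y$ cut $(a,b)$ into open pieces. Since $|X|=|Y|$, some piece contains at least one point of $X$, and at least as many points of $X$ as of $Y$. The points of $X$ divide this piece into open subintervals, one of which contains no point of $Y$. That subinterval has an endpoint $x\in X\setminus Y$. By symmetry, suppose that it is $(x^-,x)$.

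Let $x'$ be the first point of $X\cup Y\cup\{b\}$ after $x$. Move $y$ from $x$ to $x'$, replacing $f$ on $[x^-,y]$ by its chord. The map stays convex and rises. It stays below $g$, because $g$ is affine on $[x^-,x']$. Its kinks lie in $(X\setminus\{x\})\cup\{y\}$. At the end, replace $x$ in $X$ by $x'$ if $x'\in Y\setminus X$, and by any point of $Y\setminus X$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(b)]
For $n=3$, identify $r$ with the map $v_2\mapsto(-r_1^{-1}(v_2),r_2(v_2))$. Its coordinates are convex, its kinks correspond to the knots of $r$, and the identification preserves order. Any convex piecewise affine map between those of $p$ and $q$ comes from a profile. Lemma~\ref{lem:slide} therefore applies. For $n=2$, drop the second coordinate.

For $k=1$, let $z$ move linearly from $F^1$ to $G^1$, and let $r_i$ have its only possible kink at $(z_i,z_{i+1})$. The slopes $z_{i+1}/z_i$ and $(1-z_{i+1})/(1-z_i)$ are ratios of affine functions of time, hence monotone. Since $p_i\le q_i$, the first rises and the second falls. Thus $r_i$ rises.
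\end{proof}

With four states, we can keep the first knot of the two lower plots on the same thread as the first knot of the top plot. This saves one signal and gives part (c). The details are in Appendix~\ref{app:A}.

\section{The Limits of Local Conditions}\label{sec:nec}

Call a measure $\I$ \emph{locally monotone on $N$ signals} if every $R\in\EM_N$ has a neighborhood in $\EM_N$ on which $\I$ coincides with some Lehmann monotone measure. If $\I$ is also differentiable, then $\I_N$ is decreasing in reverse signal replacement. For a split invariant measure, local monotonicity on $N$ signals implies local monotonicity on fewer signals. The next two propositions therefore give the lower bounds in Theorem~\ref{thm:main}. Their proofs are in Appendix~\ref{app:B}.

\subsection{Convex Information Measures}

\begin{proposition}\label{prop:convex}
Let $n\ge4$ and $m\ge3$. There is a continuous, differentiable, convex, Blackwell monotone, and split invariant measure on all experiments that is locally monotone on $2m-3$ signals but is not Lehmann monotone on $\EM_m$.
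\end{proposition}

The construction extends the example in the introduction. The first and third plots are the same in $P$ and $Q$, and together they have $2m-3$ kinks. The second plot determines which of these kinks share a thread. In $Q$ it is the diagonal, and $m-2$ pairs of kinks do so. Lowering it slightly separates all these pairs at once, because a convex function that touches the diagonal at an interior point is the diagonal.

\subsection{Optimality of the General Bound}

\begin{proposition}\label{prop:eight}
Let $n\ge8$ and $m\ge3$. There is a continuous, differentiable, and split invariant measure on all experiments that is locally monotone on $2m-2$ signals but is not Lehmann monotone on $\EM_m$.
\end{proposition}

Here the plot to be lowered has three plots on each side. On either side, a knot can be saved only by pressing one plot against its upper bound, and doing so creates another knot.

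\begin{remark}
The thresholds do not depend on differentiability. Suppose that $\I$ is merely continuous and locally monotone on $N$ signals. Then it decreases along every continuous curve in $\EM_N$ on which informativeness falls, and this is all that Steps~3 and~4 in the proof of Lemma~\ref{lem:along} use. Hence $\I_N$ is Lehmann monotone on $m$ signals under the same upper bounds as in Theorem~\ref{thm:main}.
\end{remark}

\section{Conclusion}

With at most three states, Lehmann monotonicity can be checked locally on the given signal space. From four states on, the signal space must be almost doubled, and assuming convexity saves at most one signal. Two questions, each about a single signal, remain open. We have not decided between $2m-2$ and $2m-1$ for five, six, and seven states. We also do not know whether the measure in Proposition~\ref{prop:eight} can be made convex.

\appendix
\part*{Appendix}
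\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section~\ref{sec:suff}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:along}]
\emph{Step 1: \eqref{eq:foc} holds at every positive $R\in\EM_N$.} This step follows \citet[Lemma~B.2]{CK}. Let $D(R)$ be one of the directions in \eqref{eq:foc}. Obtain $R_\delta$ by multiplying $R_{ic}$ by $e^{\delta ic}$ and normalizing the rows. Every MLRP inequality then holds with an extra factor $e^\delta$. A step $\epsilon D(R_\delta)$ changes the logarithms of the entries by $O(\epsilon)$. Hence there is $\kappa>0$ such that $R_\delta+\epsilon D(R_\delta)$ is strict for all small $\delta>0$ and $0\le\epsilon\le\kappa\delta$.

On this segment the direction $D$ equals $(1-\epsilon)D(R_\delta)$, so \eqref{eq:foc} gives
\[
\I_N\bigl(R_\delta+\kappa\delta D(R_\delta)\bigr)\le\I_N(R_\delta).
\]
Both arguments equal $R$ at $\delta=0$, and their derivatives there differ by $\kappa D(R)$. Thus $\langle\nabla\I_N(R),D(R)\rangle\le0$.

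\smallskip
\emph{Step 2: $\I_N$ decreases along any differentiable curve of positive MLRP experiments whose profiles increase.} Let $R$ be a point of the curve and let $d$ be the velocity of its $j$-th cumulative point. In each plot, that point subsequently stays above the two lines extending its adjacent segments. Hence $d_i/R_{ij}$ and $d_i/R_{i,j+1}$ are both increasing in $i$. It follows that $(-d_i)_+/R_{ij}$ is decreasing and $(d_i)_+/R_{i,j+1}$ is increasing. Therefore
\[
d=-\sum_\ell\alpha_\ell R^j_{\le\ell}+\sum_\ell\beta_\ell R^{j+1}_{\ge\ell},\qquad\alpha_\ell,\beta_\ell\ge0.
\]
The directions $R^{j\to j+1}_{\le\ell}$ and $R^{j+1\to j}_{\ge\ell}$ move the $j$-th cumulative point by $-R^j_{\le\ell}$ and $R^{j+1}_{\ge\ell}$, and they move no other. Summing over $j$, the velocity of the curve is a nonnegative combination of these directions. Step~1 and the chain rule prove the claim.

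\smallskip
\emph{Step 3: on regular experiments, $\I_N$ depends only on the profile.} An experiment with profile $r$ is obtained by taking the knots as cumulative points and placing the remaining, spare, points on the edges of the line of threads. For a fixed allocation of spare points to edges, these experiments form a compact convex set whose relative interior consists of positive experiments. By Step~2, applied in both directions, and by continuity, $\I_N$ is constant on this set. If two allocations differ by moving one spare point to an adjacent edge, their sets intersect. Hence $\I_N$ has a single value $\mathcal J(r)$ on all of them.

\smallskip
\emph{Step 4: the path.} The function $t\mapsto\mathcal J(r^t)$ is continuous. Indeed, if $t_\nu\to t$, any realizations of $r^{t_\nu}$ in $\mathcal E_N$ have a subsequence converging to a realization of $r^t$.

The pairs $(t,v_1)$ with $v$ a knot of $r^t$ form a semialgebraic set with finite vertical sections. By $C^1$ cell decomposition \citep[Chapter~7]{vdD}, removing finitely many values of $t$ leaves intervals on which the number of knots is constant and the knots are $C^1$ functions of $t$. On each interval, space the spare points equally along the first edge. This gives a curve as in Step~2. So $\mathcal J(r^t)$ decreases on each interval and, by continuity, on $[0,1]$.
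\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For $0<\delta<1$, let $T$ be the $n\times n$ stochastic matrix whose $(i,i')$ entry is proportional, within each row, to $\delta^{(i-i')^2}$. It is positive, has nonnegative $2\times2$ minors, and tends to the identity as $\delta\to0$. By the Cauchy--Binet formula, $P_\delta=TP$ and $Q_\delta=TQ$ satisfy the MLRP. They are regular and have the required zero columns.

Fix $i$ and $\sigma$, and let $w=\sigma T_i-(1-\sigma)T_{i+1}$, where $T_i$ is the $i$-th row. There is an index $h$ with $w_{i'}\ge0$ for $i'<h$ and $w_{i'}\le0$ for $i'>h$. In \eqref{eq:pi} we thus have $w_{i'}\pi^a_{i'c}\le w_{i'}\pi^a_{hc}$ for all $i'$, and so
\[
\langle w,G^a\rangle\le\sum_c\pi^a_{hc}\langle w,P^c\rangle\le V_{i,\sigma}(TP).
\]
The maximum of the left side over $a$ is $V_{i,\sigma}(TQ)$. Lemma~\ref{lem:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(c)]
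Choose threads $F^a$ and $G^a$ as in part (a), and write $F=F^1$ and $G=G^1$. To \emph{cut} a plot at $x$ means to replace it by its chord on $[0,x]$. For a vector $z$, let $q_i^z$ be the lower boundary of the convex hull of the graph of $q_i$ and the point $(z_i,z_{i+1})$. Suppose that
\begin{equation}\label{eq:cone}
z_i\ge G_i\qquad\text{and}\qquad z_{i+1}/z_i\le G_{i+1}/G_i .
\end{equation}
Then the line from the origin through $(z_i,z_{i+1})$ lies below $q_i$. Hence $q^z_i$ follows this line on $[0,z_i]$, and its later kinks are among the points $(G^a_i,G^a_{i+1})$ with $a\ge2$. The second inequality in \eqref{eq:cone} holds for $z=F$, because it compares the initial slopes of $p_i$ and $q_i$.

\smallskip
\emph{Step 0.} If $F_2<G_2$, move a thread $v$ of $p$ from $F$ until $v_2=G_2$, cutting each $p_i$ at $v_i$. The profile rises and keeps at most $k$ knots. It stays below $q$, since $q_1^{-1}$ and $q_2$ are linear on $[0,G_2]$, $q_3$ is linear on $[0,G_3]$, and $v_3\le G_3$. We may therefore assume that $F_2\ge G_2$. Then also $F_1\ge G_1$, so $F$ satisfies \eqref{eq:cone} for $i=1,2$.

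\smallskip
\emph{Step 1.} View $(p_1,p_2)$ and $(q_1^F,q_2^F)$ as maps of $v_2$, as in part (b). They agree on $[0,F_2]$, and each has at most $k-1$ kinks in $(F_2,1)$. Raise the first to the second by Lemma~\ref{lem:slide} on $[F_2,1]$. Convexity at $F_2$ is preserved, because the map rises only to the right of $F_2$.

\smallskip
\emph{Step 2.} If $F_3<G_3$, keep $z_1=F_1$ and $z_2=F_2$, and raise $z_3$ from $F_3$ to $G_3$. Use the plots $q_1^z$, $q_2^z$, and $p_3$ cut at $z_3$. Condition \eqref{eq:cone} continues to hold for $i=1,2$, and the third plot stays below $q_3$. Rename the final thread through $z$ as $F$, and the third plot as $p_3$.

In either case, $F$ now satisfies \eqref{eq:cone} for $i=1,2,3$. Also $p_3$ is linear on $[0,F_3]$ and has at most $k-1$ later kinks. Raise $p_3$ to $q_3^F$ by Lemma~\ref{lem:slide} on $[F_3,1]$.

\smallskip
\emph{Step 3.} Move $z$ linearly from $F$ to $G$ and use the profile $(q_1^z,q_2^z,q_3^z)$. Condition \eqref{eq:cone} holds throughout. The profile rises, since every later position of $z$ is a convex combination of the current one and $G$. It ends at $q$.

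\smallskip
In Steps 1--3, the knots consist of the distinguished thread $F$ or $z$, at most $k-1$ others from the first two plots, and at most $k-1$ others from the third.
\end{proof}

\section{Proofs for Section~\ref{sec:nec}}\label{app:B}

Throughout, $k=m-1\ge2$. In both constructions, any plots beyond those specified are the diagonal. We use three facts about convex piecewise affine functions $f\le g$.
\begin{enumerate}[(F1)]
\item If $g=f$ at a kink of $f$, then $g$ has a kink there, with no larger left slope and no smaller right slope.
\item If $f=g$ at an interior point of a segment of $g$, then $f=g$ on that segment.
\item Suppose that $g=f$ at an interior point $x$ of a segment of $f$, and that this segment ends in a kink $y$ of $f$. Then $g$ has a kink in the closed interval between $x$ and $y$.
\end{enumerate}
For (F3), note that otherwise $g$ would be affine on a neighborhood of this interval. It would then follow the segment of $f$ past $y$ and fall below $f$.

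Given $P\succeq_LQ$, define on all experiments
\[
A(R)=\sum_{i<n}\int_0^1\bigl(V_{i,\sigma}(R)-V_{i,\sigma}(P)\bigr)_+^2\,d\sigma,
\qquad
B(R)=\sum_{i<n}\int_0^1\bigl(V_{i,\sigma}(Q)-V_{i,\sigma}(R)\bigr)_+^2\,d\sigma .
\]
By Lemma~\ref{lem:J}, $A$ and $-B$ are Lehmann monotone. On MLRP experiments, $A(R)=0$ means $P\succeq_LR$, and $B(R)=0$ means $R\succeq_LQ$. Both functions are continuous and split invariant. They are differentiable by dominated convergence, since the $V_{i,\sigma}$ are uniformly Lipschitz and, at a given positive $R$, differentiable for all but finitely many $\sigma$.

Any sum over the columns of a fixed sublinear function is convex, Blackwell monotone, and split invariant. These properties pass to increasing convex functions of such sums. In particular, $A$ has them.

\subsection{Proof of Proposition~\ref{prop:convex}}

\paragraph{The experiments.} Put $b_j=j/(m+1)$. Let $p_1=q_1$ have kinks exactly at the heights $b_2,\dots,b_k$. Let $p_3=q_3$ have kinks exactly at $b_1,\dots,b_k$. Let $q_2=\id$, and let $p_2$ be the polygon through the points $(b_{j+1},b_j)$, $1\le j\le k$. Its slopes are $1/2$, $1$, and $2$.

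Then $p\le q$, and the knots of each profile are its $k$ threads with $v_3=b_j$. Let $P,Q\in\EM_m$ realize these profiles, and let $G^1,\dots,G^k$ be the knots of $q$.

\paragraph{Auxiliary measures.} For $2\le j\le k$, let
\[
\phi(x)=\alpha x_1-x_2,\qquad\psi(x)=\beta x_3-x_4 .
\]
Here $\alpha$ and $\beta$ are independent and uniform on nondegenerate compact intervals. These intervals lie strictly between the two slopes of $q_1$, respectively $q_3$, at $G^j$. For $j=1$, define $\psi$ in the same way and set $\phi=0$. Writing $\E_j$ for the expectation, put
\begin{align*}
U_j(R)&=\E_j\sum_c\max\{0,\ \psi(R^c),\ \phi(R^c)+\psi(R^c)\},\\
W_j(R)&=\E_j\sum_c\max\{0,\ \phi(R^c)+\psi(R^c)\},
\end{align*}
and let $\Delta_j=U_j-W_j\ge0$ and $U=\sum_{j=1}^kU_j$. For $j\ge2$, ties within the maxima have probability zero at positive experiments, so $U_j$ and $W_j$ are differentiable. The same holds for $U_1=\E_1\sum_c\psi(R^c)_+$.

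\begin{lemma}
$U$ is Lehmann monotone.
\end{lemma}

\begin{proof}
Fix $j,\alpha,\beta$ and a pair $R\succeq_LS$. By Lemma~\ref{lem:approx}, we may take both to be regular. Along the nonzero columns $x$ of $S$, the ratios $\phi(x)/x_2$ and $\psi(x)/x_3$ decrease, and $x_3/x_2$ increases.

We claim that, for some $a\le a'$, the maximum in $U_j(S)$ is attained by $\phi+\psi$ on the columns $c\le a$, by $\psi$ on the columns $a<c\le a'$, and by $0$ thereafter. This is clear if no column has $\phi>0\ge\psi$. Otherwise the columns with $\phi>0\ge\psi$ are consecutive, apart from zero columns, and on them
\[
\frac{\phi+\psi}{x_2}=\frac{\phi}{x_2}+\frac{\psi}{x_3}\cdot\frac{x_3}{x_2}
\]
decreases. The claim then holds with $a=a'$.

Apply \eqref{eq:pi} to $R\succeq_LS$. Since $\pi^a_{1c}\le\pi^a_{2c}$ and $\pi^{a'}_{3c}\le\pi^{a'}_{4c}$, the sum of the maxima for $S$ is
\[
\phi\Bigl(\sum_{c\le a}S^c\Bigr)+\psi\Bigl(\sum_{c\le a'}S^c\Bigr)
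\le\sum_c\bigl[\pi^a_{2c}\,\phi(R^c)+\pi^{a'}_{3c}\,\psi(R^c)\bigr].
\]
As $0\le\pi^a_{2c}\le\pi^{a'}_{3c}\le1$, each bracket is at most the corresponding maximum for $R$.
\end{proof}

Let $t=(t_2,\dots,t_k)$ range over probability vectors, and define
\[
H=\min_t\sum_{j=2}^kt_j^2\Delta_j,
\qquad
\widetilde U=U-H=U_1+\max_t\sum_{j=2}^k\bigl[(1-t_j^2)U_j+t_j^2W_j\bigr].
\]
The last expression shows that $\widetilde U$ is continuous, convex, Blackwell monotone, and split invariant.

It is also differentiable. Where $\Delta_2,\dots,\Delta_k$ are all positive, $H=(\sum_{j\ge2}1/\Delta_j)^{-1}$. If instead some $\Delta_j$ with $j\ge2$ vanishes at a positive experiment, then $\Delta_j$ has a minimum there, and so has zero derivative. The same is true of $H$, since $0\le H\le\Delta_j$.

Put $u_j=\E_j[\phi(G^j)+\psi(G^j)]$ and $u=\sum_ju_j$.

\begin{lemma}\label{lem:K}
We have $\widetilde U(Q)=u$ and $\widetilde U(P)<u$. Moreover, for $N=2m-3$, the equality $\widetilde U=U$ holds on a neighborhood in $\EM_N$ of the set
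\[
K=\{R\in\EM_N:A(R)=0,\ \widetilde U(R)\ge u\}.
\]
\end{lemma}

\begin{proof}
Let $P\succeq_LR$. The sum $\sum_c\psi(R^c)_+$ is the maximum of $\psi$ on the third plot of $R$. It is at most $\psi(G^j)$, with equality only if $r_3$ passes through the kink of $p_3$ at $b_j$. For $j\ge2$, the same holds for $\phi$ and the first plot. Hence
\[
W_j(R)\le U_j(R)\le\E_j\sum_c\bigl[\phi(R^c)_++\psi(R^c)_+\bigr]\le u_j .
\]
For $R=Q$, the first $j$ columns already give $W_j(Q)\ge u_j$. So $\widetilde U(Q)=u$.

Now suppose that $\widetilde U(R)\ge u$. Then $U_j(R)=u_j$ for all $j$, so by (F1) the plots $r_1$ and $r_3$ have kinks at all kinks of $p_1$ and $p_3$. Also $H(R)=0$, so $W_j(R)=u_j$ for some $j\ge2$. For this $j$ and almost all $\alpha,\beta$, the functions $\phi$ and $\psi$ do not take opposite signs on any column. By (F1), on nonzero columns $\phi$ changes from positive to negative at the thread with $v_2=b_j$, and $\psi$ does so at the thread with $v_3=b_j$. These threads therefore coincide. Thus $r_2(b_j)=b_j$, and (F2) gives $r_2=\id$. Since $p_2\ne\id$, we conclude that $\widetilde U(P)<u$.

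If $R\in K$, we have just shown that its threads with $v_2=v_3=b_j$, $1\le j\le k$, are knots. All of them occur among its $N-1=2k-2$ intermediate cumulative points. Hence, for some $j\ge2$, the $j$-th occurs exactly once, and the two columns adjacent to it are positive. Uniformly in $\alpha$ and $\beta$, both $\phi$ and $\psi$ are positive on the first of these columns and negative on the second.

These signs persist near $R$. At nearby MLRP experiments, $\phi$ and $\psi$ are then nonnegative on all earlier columns and nonpositive on all later ones. So $\Delta_j=0$, and hence $H=0$, near $R$.
\end{proof}

\paragraph{The measure.} Let $O$ be an open neighborhood as in Lemma~\ref{lem:K}, and put $L=u-1/\Lambda+\Lambda A$. The open sets $\{\widetilde U<L\}$ grow with $\Lambda>0$, and they eventually contain each point outside $K$. By compactness, we can fix $\Lambda$ so that $\widetilde U<L$ on $\EM_N\setminus O$ and at $P$. Define
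\[
\I=L+\zeta(\widetilde U-L),\qquad\zeta(x)=\sqrt{1+x_+^2}-1 .
\]
The map $(x,y)\mapsto y+\zeta(x-y)$ is $C^1$, convex, and increasing in both arguments. Hence $\I$ is continuous, differentiable, convex, Blackwell monotone, and split invariant.

On $O$ we have $\I=L+\zeta(U-L)$, and near every other point of $\EM_N$ we have $\I=L$. Both of these measures are Lehmann monotone. Finally,
\[
\I(P)=u-1/\Lambda<u-1/\Lambda+\zeta(1/\Lambda)=\I(Q).\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:eight}}

\paragraph{The experiments.} We construct the seven plots from the middle outward, together with threads $F^1<\dots<F^k$ of $p$ and $G^1<\dots<G^k$ of $q$. Put $g_a=a/m$ and $e=2/(3m)$.

\emph{Plot 4.} Let $q_4=\id$ and $G^a_4=G^a_5=g_a$. Let $p_4$ be the polygon through the points
\[
(F^a_4,F^a_5)=(g_a+e,\ g_a)\quad(a<k),\qquad(F^k_4,F^k_5)=(g_k,\ g_k-e).
\]
It is convex, because these points lie on a line parallel to the diagonal and below it.

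\emph{Plots 3 and 5.} Let $p_3=q_3$ have a single kink, at height $g_k$. Let $p_5=q_5$ have kinks exactly at $g_1,\dots,g_{k-1}$. This determines coordinates 3 and 6 of the threads.

\emph{Plots 2 and 6.} For a small $\delta>0$, define $p_2^{-1}$ and $q_2^{-1}$ by
\[
s\mapsto s+\delta\min\Bigl\{s,\ \frac{c(1-s)}{1-c}\Bigr\},
\]
with $c=F^1_3$ and $c=G^1_3$, respectively. Define $p_6$ and $q_6$ by
\[
s\mapsto s-\delta\min\Bigl\{1-s,\ \frac{(1-c)s}{c}\Bigr\},
\]
with $c=F^k_6$ and $c=G^k_6$, respectively. Then $p_2\le q_2$, the only kink of $q_2$ is on $G^1$, and $p_2=q_2$ before that kink. Likewise $p_6\le q_6$, the only kink of $q_6$ is on $G^k$, and $p_6=q_6$ after that kink. For small $\delta$, the strict orderings in coordinates 3 and 6 persist, so
\[
G^1_2<F^1_2<G^2_2<\dots<F^{k-1}_2<G^k_2,\qquad G^{k-1}_7<F^k_7 .
\]

\emph{Plots 1 and 7.} Let $p_1$ have kinks exactly at the heights $F^1_2,\dots,F^{k-1}_2$. Let $q_1$ be the polygon inscribed in $p_1$ with vertices at the heights $G^a_2$. Let $p_7$ have a single kink, at $F^k_7$. Let $q_7$ be the polygon inscribed in $p_7$ with vertices over the points $G^a_7$.

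We have $p\le q$. All kinks of $p$ lie on the $F^a$, and all kinks of $q$ lie on the $G^a$. Let $P,Q\in\EM_m$ realize the two profiles.

\begin{lemma}\label{lem:gap}
Let $p\le r\le q$, and suppose that $0<\max_x\,(x-r_4(x))\le\eta$, where $\eta=1/(4m)$. Then $r$ has at least $2k$ knots.
\end{lemma}

\begin{proof}
We identify a thread by its coordinate $v_4$. By (F2), every interior thread satisfies $v_5<v_4\le v_5+\eta$.

\smallskip
(i) For each $a<k$, the plot $r_5=p_5$ gives a knot $Y^a$ with $v_5=g_a$. It has $v_4\in(g_a,g_a+\eta]$.

\smallskip
(ii) For each $a<k$, the plot $r_1$ touches $p_1$ at height $G^{a+1}_2$. By (F3) there is a knot $X^a$ with $v_2\in[F^a_2,G^{a+1}_2]$. Since $p\le r\le q$, it has $v_4\in[g_a+e,g_{a+1}]$. The ranges in (i) and (ii) are disjoint, so we have $2k-2$ knots so far.

\smallskip
(iii) The plot $r_3=p_3$ gives a knot with $v_4=g_k$. It is new unless it is $X^{k-1}$. In that case it has $v_2\le G^k_2$ and $v_3=G^k_3$, so $r_2$ touches $q_2$ at $G^k$. This point is interior to the second segment of $q_2$. By (F2), $r_2=q_2$ on that segment, and on the first segment $p_2=q_2$. Hence $r_2=q_2$, and there is a knot with $v_4=g_1$. In either case we obtain a new knot, with $v_4\in\{g_1,g_k\}$.

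\smallskip
(iv) The plot $r_7$ touches $p_7$ at $G^{k-1}_7$. By (F3) there is a knot with $v_7\in[G^{k-1}_7,F^k_7]$, and hence with $v_5\in[g_{k-1},g_k-e]$. Because $g_k-e+\eta<g_{k-1}+e$, it has $v_4\in(g_{k-1},g_{k-1}+e)$. So it is new unless it is $Y^{k-1}$.

In that case it has $v_6=G^{k-1}_6$ and $v_7\ge G^{k-1}_7$, so $r_6$ touches $q_6$ in the interior of its first segment. As in (iii), $r_6=q_6$. This gives a knot with $v_5=g_k$, which is new because it has $v_4>g_k$.
\end{proof}

\paragraph{The measure.} Let $N=2m-2$, so that profiles in $\EM_N$ have at most $2k-1$ knots. Put
\[
C(R)=\int_0^1\bigl(V_{4,\sigma}(R)-V_{4,\sigma}(Q)\bigr)\,d\sigma .
\]
Like $A$ and $B$, this function is continuous, differentiable, and split invariant. Consider the compact set of $R\in\EM_N$ with $A(R)=B(R)=0$. By Lemma~\ref{lem:gap}, each of its members has either $r_4=\id$ or $V_{4,1/2}(R)\ge\eta/2$. In the first case $C(R)=0$. The second case defines a compact set that contains $P$, padded with zero columns, and on which $C>0$. Choose $c>0$ with $C>2c$ on this set.

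It follows that $A+B$ does not vanish on the compact set $\{R\in\EM_N:c\le C(R)\le2c\}$. Choose $\gamma>0$ with $A+B>\gamma$ there. Let $\chi$ be a $C^1$ function equal to $1$ on $(-\infty,c]$ and to $0$ on $[2c,\infty)$. Let $\omega$ be a $C^1$ function with $\omega(0)>0$, $|\omega'|\le1$, and $\omega=0$ on $[\gamma,\infty)$. Define
\[
\I=A-B+\chi(C)\,\omega(A+B).
\]
This measure is continuous, differentiable, and split invariant.

Near a point of $\EM_N$ with $C<c$, it equals $A-B+\omega(A+B)$. Near every other point of $\EM_N$, it equals $A-B$. Both expressions increase in $A$ and decrease in $B$, so both are Lehmann monotone. Finally, $\I(P)=0<\omega(0)=\I(Q)$. \hfill$\square$

\end{document}
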